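\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Smooth Approximations of Quasispheres\\ in Their Ambient Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\cB{\overline B}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}

\begin{document}
\maketitle

\begin{abstract}
We show that every quasisphere of codimension at least three in $\R^N$ is a limit of smooth uniform quasispheres lying in the same $\R^N$. For quasisymmetric embeddings of an arbitrary Riemannian $n$-manifold, compact or not, the same holds in every Banach space of dimension at least $(3n+3)/2$. This bound cannot be lowered to $(3n+2)/2$. The infinite-dimensional case implies the approximation theorem of S.~Cattalani and removes its compactness assumption.
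\end{abstract}

\section{Introduction}

A \textit{quasisphere} is the image of a round sphere under a quasisymmetry. Such a space can be fractal at every scale, and one would like to reach it through smooth spaces without losing control of the distortion. D.~Meyer asked whether this is always possible; see \cite[Section~1.3]{N25}. Ntalampekos \cite[Theorem~1.8]{N25} answered the question in dimension 2. Cattalani \cite[Theorem~1]{C25} then showed, in all dimensions, that a metric quasisymmetric to that of a closed Riemannian manifold is a Gromov-Hausdorff limit of locally Riemannian metrics of uniformly bounded distortion.

The approximating spaces in both papers are abstract. They come from changing the metric, and they need not embed in the space where the quasisphere was given. Our main result is that the approximation can be carried out by smooth submanifolds of that space.

\begin{thm}\label{sphere_thm}
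Let $N\ge n+3$. Every $\eta$-quasisymmetric embedding $f:S^n\to\R^N$ is a uniform limit of smooth $\eta'$-quasisymmetric embeddings $S^n\to\R^N$, where $\eta'$ depends only on $\eta$ and $N$.
\end{thm}

The embedding $f$ may be wild, and it is not assumed to extend to a homeomorphism of $\R^N$. With more room in the target, the sphere can be replaced by any manifold.

\begin{thm}\label{manifold_thm}
Let $(X,g)$ be a connected Riemannian $n$-manifold, $E$ be a real Banach space with $(3n+3)/2\le\dim E\le\infty$, and $f:(X,d_g)\to E$ be an $\eta$-quasisymmetric embedding. For every continuous $\eps:X\to(0,\infty)$, there is a smooth $\eta'$-quasisymmetric embedding $G:X\to E$ with $\|G-f\|<\eps$. The function $\eta'$ depends only on $\eta$, $n$, and $\dim E$.
\end{thm}

No compactness, completeness, or bound on the geometry is required. Remark~\ref{sharp_rmk} shows that Theorem~\ref{manifold_thm} fails for $n=2$ and $E=\R^4$, where $\dim E=(3n+2)/2$. In both theorems, a bi-Lipschitz $f$ has uniformly bi-Lipschitz approximations. Taking $E=\ell^\infty$ gives the following extension of \cite[Theorem~1]{C25}.

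\begin{crl}\label{abstract_crl}
Let $(X,g)$ be a connected Riemannian $n$-manifold and $d$ be a metric on $X$ such that $\mathrm{id}:(X,d_g)\to(X,d)$ is $\eta$-quasisymmetric. Then $d$ is a uniform limit on $X\times X$ of metrics which are locally isometric to Riemannian ones and to which $d_g$ is $\eta'$-quasisymmetric, where $\eta'$ depends only on $\eta$ and $n$.
\end{crl}

The closest earlier results inside a fixed ambient space concern piecewise linear (PL) maps. Building on Carleson's method of finitely many local models \cite{Ca74}, Luukkainen and Tukia \cite{LT81} constructed PL approximations of quasisymmetric embeddings with bounded distortion. Kiikka \cite{Ki83} smoothed such approximations for homeomorphisms in dimensions at most 3. Without control of the distortion, the range of Theorem~\ref{manifold_thm} is that of Haefliger's approximation theorem \cite{Ha61}.

Outside of that range, PL embeddings carry local obstructions to smoothing, which can lie in infinite groups. For a sphere, these obstructions cancel globally, but uniform distortion requires them to cancel with bounded complexity at each place. We achieve this by approximating $f$ at all scales at once. The result is an embedded ball with hyperbolic geometry, on which bounded cocycles of degree at least 2 have bounded primitives. It follows that the normal block bundle has a trivialization with finitely many local models. The obstructions left after that lie in finite groups.

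Section~\ref{prelim_sec} gives a criterion for an approximation to be quasisymmetric. Section~\ref{local_sec} constructs smooth approximations with uniform bounds from local ones. Section~\ref{frame_sec} contains the hyperbolic construction. The theorems and the corollary are proved in Section~\ref{main_sec}.

\section{Scales and quasisymmetries}\label{prelim_sec}

Manifolds are connected and of positive dimension, and they have no boundary unless we say so. We write $B_t$ for the open Euclidean ball of radius $t$ about the origin. Two maps are \textit{$\delta$-close} if their uniform distance is at most $\delta$, and ``near $A$'' means on a neighborhood of $A$. An embedding $f:X\to E$ is \textit{$\eta$-quasisymmetric} if
$$\|f(x)-f(y)\|\le\eta(t)\|f(x)-f(z)\|\quad\text{whenever}\quad d_g(x,y)\le t\,d_g(x,z).$$
The $\eta$-quasisymmetric embeddings of a fixed compact metric space into a fixed ball of $\R^N$, with images of diameter at least a fixed $c>0$, form a compact family \cite[Chapter~10]{He01}.

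A \textit{scale} on a Riemannian $m$-manifold $X$ is a $\frac1{100}$-Lipschitz function $r:X\to(0,\infty)$ with the following property. For each $x$, after an orthonormal basis of $T_xX$ is chosen, the map
$$\alpha_x(v):=\exp_x(r(x)v)$$
is a chart from $B_{20}$ onto $B(x,20r(x))$, is $1.01$-bi-Lipschitz with respect to $d_g/r(x)$, and has Christoffel symbols of norm at most 1. Near any point, all small radii have this property. Passing to a Lipschitz minorant, we see that there is a scale below any positive continuous function.

A \textit{net} for $r$ is a maximal set $S$ whose distinct points satisfy $d_g(s,s')\ge\frac12\min\{r(s),r(s')\}$. Every point is within $r(s)/2$ of some $s\in S$. By volume comparison in the charts, each ball $\alpha_s(B_8)$ meets fewer than $J=J(m)$ others. Hence
\begin{equation}\label{color_eqn}
S=S_1\sqcup\dots\sqcup S_J,
\end{equation}
where the balls $\alpha_s(B_8)$ with $s\in S_j$ are disjoint for each $j$.

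Given a scale and an $\eta$-quasisymmetric $f$, put
$$\ell(x):=\max\{\|f(x)-f(y)\|: d_g(x,y)\le r(x)\}.$$
Directly from the definitions,
\begin{equation}\label{ell_eqn}
\begin{aligned}
\|f(x)-f(y)\|&\le\eta(t)\ell(x)&&\text{if } d_g(x,y)\le t\,r(x),\\
\|f(x)-f(y)\|&\ge\ell(x)/\eta(1/t)&&\text{if } d_g(x,y)\ge t\,r(x).
\end{aligned}
\end{equation}
The first line gives, with $H=2\eta(27)$,
\begin{equation}\label{harnack_eqn}
H^{-1}\ell(x)\le\ell(y)\le H\ell(x)\quad\text{if } d_g(x,y)\le20r(x).
\end{equation}

\begin{lmm}\label{criterion_lmm}
Let $\delta_*:=1/(4\eta(2))$. Suppose $G:X\to E$ is smooth, $\|G-f\|\le\delta_*\ell$, and
\begin{equation}\label{bilip_eqn}
\Lambda^{-1}\le\frac{\|G(x)-G(y)\|/\ell(x)}{d_g(x,y)/r(x)}\le\Lambda\quad\text{if } 0<d_g(x,y)\le r(x).
\end{equation}
Then $G$ is a smooth $\eta'$-quasisymmetric embedding, with $\eta'$ depending only on $\eta$ and $\Lambda$. If $f$ is $L$-bi-Lipschitz, then $G$ is $L'$-bi-Lipschitz, with $L'$ depending only on $L$ and $\Lambda$.
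\end{lmm}

\begin{proof}
If $d_g(x,y)\ge r(x)$, then $d_g(x,y)\ge r(y)/2$. By (\ref{ell_eqn}), the ratio of $\|G(x)-G(y)\|$ to $\|f(x)-f(y)\|$ then lies in $[\frac12,\frac32]$. Together with (\ref{bilip_eqn}), this gives the bi-Lipschitz claim.

Now put $a=d_g(x,y)/r(x)$, $b=d_g(x,z)/r(x)$, and $t=a/b$. Up to a factor depending on $\Lambda$, the ratio $\|G(x)-G(y)\|/\|G(x)-G(z)\|$ is at most $t$ if $a,b\le1$, and at most $\eta(t)$ if $a,b\ge1$. By (\ref{ell_eqn}), it is at most $\eta(a)/b\le t\eta(t)$ if $b\le1\le a$. If $a\le1\le b$, it is at most $a\eta(1/b)\le\eta(1)\sqrt t+\eta(\sqrt t)$. Thus $G$ is quasisymmetric. It is an immersion by (\ref{bilip_eqn}).
\end{proof}

\section{Local and global approximations}\label{local_sec}

The goal of this section is the following statement.

\begin{prp}\label{regular_prp}
Let $Z$ be a Riemannian $m$-manifold with a scale $r$ and a positive function $\ell$ satisfying (\ref{harnack_eqn}). Let $\mathcal F$ be a compact family of topological embeddings $\cB_8\to\R^N$, and let $F:Z\to\R^N$ satisfy $(F\circ\alpha_z-F(z))/\ell(z)\in\mathcal F$ for all $z$. Suppose that
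\begin{enumerate}
\item[(a)] $2N\ge3m+3$, or
\item[(b)] $m=N\ge5$ and $F$ can be approximated by smooth embeddings within every positive continuous tolerance.
\end{enumerate}
Then, for each $\delta>0$, there is a smooth $G:Z\to\R^N$ satisfying $|G-F|\le\delta\ell$ and (\ref{bilip_eqn}), with $\Lambda$ depending only on $m$, $N$, $H$, $\mathcal F$, and $\delta$.
\end{prp}

We use three classical results.

\begin{lmm}[{\cite[Lemma~1.1]{HH62}, \cite{Hi59}}]\label{hirsch_lmm}
Let $N>m$.
\begin{enumerate}
\item[(i)] The map sending an injective linear map $A:\R^m\to\R^N$ to $\xi\mapsto A\xi/|A\xi|$ is a $(2N-2m-1)$-connected map into the space $\mathcal E$ of odd maps $S^{m-1}\to S^{N-1}$.
\item[(ii)] Let $u_0$ be a smooth map from an $m$-ball to $\R^N$, and let $A$ be a field of injective linear maps equal to $du_0$ near a closed set $P$. There is an immersion $u$, arbitrarily close to $u_0$ and equal to it near $P$, such that $du$ is homotopic to $A$ relative to $P$ through such fields.
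\end{enumerate}
\end{lmm}

\begin{lmm}[{\cite[Theorem~5.1]{EK71}}]\label{EK_lmm}
Let $K\subset U$ and $P\subset O$ be subsets of $\R^m$, with $K,P$ compact and $U,O$ open. For each $\eps>0$ there is $\delta>0$ with the following property. If an embedding $e:U\to\R^m$ is $\delta$-close to the inclusion and equals it on $U\cap O$, then some homeomorphism of $\R^m$, compactly supported in $U$ and $\eps$-close to the identity, equals $e$ near $K$ and equals the identity near $P$.
\end{lmm}

\begin{lmm}[{\cite[Essays~I.4, IV.10, V.5]{KS77}}]\label{KS_lmm}
Let $Z$ be a smooth manifold of dimension at least 5 and $A\subset Z$ be closed. Consider the smooth structures on $Z$ that agree with the given one near $A$. Their concordance classes relative to $A$ correspond to the homotopy classes of maps $Z\to\mathrm{TOP}/\mathrm O$ that are trivial near $A$. Two concordant structures are related by a diffeomorphism which is the identity near $A$ and lies within any prescribed positive continuous tolerance of the identity. In dimensions at least 6, the classification also holds for manifolds with boundary and commutes with restriction to the boundary. All homotopy groups of $\mathrm{TOP}/\mathrm O$ are finite.
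\end{lmm}

In the next three lemmas, $h:\cB_8\to\R^N$ is a topological embedding. The first is a relative form of Haefliger's theorem. Since we need $\delta$ to be independent of $u_0$, we include a proof. It follows the Gromov-Eliashberg method of removal of singularities \cite[Section~2.1.1]{Gr86}.

\begin{lmm}\label{haefliger_lmm}
Let $2N\ge3m+3$, $P$ be compact, $O\subset B_5$ be an open neighborhood of $P$, and $\eps>0$. There is $\delta>0$ with the following property. If a smooth map $u_0:\cB_8\to\R^N$ is $\delta$-close to $h$ and embeds $O$, then some smooth embedding of $\cB_5$ is $\eps$-close to $h$ and equals $u_0$ near $P$.
\end{lmm}

\begin{proof}
Choose compact polyhedra $P_1,P_2,P_3$ so that each term of $P,P_1,P_2,P_3,O$ lies in the interior of the next. Let $\chi$ be a cutoff function equal to 1 near $P$ and supported in the interior of $P_1$. We may assume that $|h(x)-h(y)|>2\eps$ for $x\in\supp\chi$ and $y\notin P_1$.

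Put $\gamma=\eps/(20N)$. Choose $\rho\in(0,1)$ smaller than the gaps between the five sets and such that $|h(x)-h(y)|<\gamma$ for $|x-y|\le\rho$. Choose $\delta<\gamma$ such that $|h(x)-h(y)|>4\delta$ for $|x-y|\ge\rho$. Write $\Delta u(x,y)=u(x)-u(y)$, and call a map of $(x,y)$ \textit{odd} if it changes sign when $x$ and $y$ are swapped.

\textit{An immersion.} Write pairs as $(x,y)=(z+t\xi/2,z-t\xi/2)$ with $|\xi|=1$. When it is defined, let $\langle u\rangle(z,t)\in\mathcal E$ send $\xi$ to the direction of $\Delta u(x,y)$, or of $du_z\xi$ if $t=0$. The map $\langle u_0\rangle$ is defined on $\cB_6\times\{\rho\}\cup P_3\times[0,\rho]$. As $m\le2N-2m-1$, Lemma~\ref{hirsch_lmm}(i) extends it to $\sigma:\cB_6\times[0,\rho]\to\mathcal E$, with $\sigma(\cdot,0)$ induced by a field of injective linear maps equal to $du_0$ on $P_3$.

Apply Lemma~\ref{hirsch_lmm}(ii) relative to the closed $\rho$-neighborhood of $P_2$ to get an immersion $u$ that is $\delta$-close to $u_0$. Use the homotopy from that lemma at $t=0$ and the linear homotopy from $u_0$ to $u$ at $t=\rho$. By homotopy extension, we can arrange that $\sigma=\langle u\rangle$ on $\cB_5\times\{0,\rho\}\cup P_2\times[0,\rho]$. A further small change gives equality on $\cB_5\times[0,t_0]$ as well, for some $t_0>0$.

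Let $Y\subset\cB_5\times\cB_5$ consist of the pairs with $t\le t_0$, or $t\ge\rho$, or $z\in P_2$. Define $\Gamma=\Delta u$ on $Y$. Elsewhere, let $\Gamma$ have direction $\sigma(z,t)(\xi)$ and length $\max\{|\Delta u|,\min\{\gamma,\dist(\cdot,Y)\}\}$. Then $D=\Gamma-\Delta u$ is continuous and odd, and $|D|\le10\gamma$. After smoothing $D$, we have:
\begin{itemize}
\item[$(*)$] $u$ is an immersion of $\cB_5$; the map $D$ is smooth, odd, bounded by $11\gamma$, and zero near the diagonal and near $P_1\times P_1$; and $\Gamma=\Delta u+D$ has no zeros off the diagonal.
\end{itemize}

\textit{Removing a coordinate of $D$.} Fix $k$, and let a hat denote omission of the $k$-th coordinate. Property $(*)$ persists if a small quadratic polynomial map is added to $u$. By Sard's theorem and the inequality $2(N-1)>3m$, we may choose this polynomial so that
\begin{itemize}
\item no distinct $x,y,y'$ satisfy $\hat\Gamma(x,y)=\hat\Gamma(x,y')=0$, and
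\item no distinct $x,y$ and unit vector $\xi$ satisfy $\hat\Gamma(x,y)=d\hat u_x\xi=0$.
\end{itemize}
Let $\Sigma$ be the set where $d\hat u$ is not injective. The off-diagonal zeros of $\hat\Gamma$, together with the pairs $(x,x)$ for $x\in\Sigma$, form a compact set. It projects injectively to the first factor. It is therefore the graph of a continuous involution $x\mapsto x^*$ of a compact set $T$, with fixed set $\Sigma$. With $w=\dist(\cdot,P_1)$, define on $T$
$$c_0(x)=\frac{w(x)}{w(x)+w(x^*)}\,D_k(x,x^*),$$
read as 0 if the denominator vanishes. This function is continuous and vanishes on $P_1\cap T$ and near $\Sigma$. It satisfies $c_0(x)-c_0(x^*)=D_k(x,x^*)$.

Extend $c_0$ continuously to $\cB_5$, with the same bound, by zero on $P_1$ and on an open neighborhood $\Omega$ of $\Sigma$. Approximate the extension by a smooth $c$ vanishing on $P_1\cup\Omega$. On the off-diagonal zeros of $\hat\Gamma$ we have $\Delta(u_k+c_0)=\Gamma_k\ne0$. Those zeros that lie outside $\Omega\times\Omega$ form a compact set, so also $\Delta(u_k+c)\neq 0$ on all of them if the approximation is close enough. The map $u+ce_k$ is an immersion, since it equals $u$ near $\Sigma$ and $\hat u$ is an immersion elsewhere. So $(*)$ holds with $u$ replaced by $u+ce_k$ and $D_k$ replaced by 0. This step moves $u$ by less than $12\gamma$.

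\textit{Conclusion.} After $N$ steps, $D=0$ and $u$ is an embedding. On $P_1$ it equals $u_0+p$, where the polynomial $p$ is as small as we wish. The map $u-\chi p$ is then $\eps$-close to $h$ and equals $u_0$ near $P$. It embeds $P_1$, being a $C^1$-small perturbation of $u_0$ there, and it equals $u$ off $\supp\chi$. The remaining pairs of points are separated by the assumption on $\eps$.
\end{proof}

Now assume that $2N\ge3m+3$ (case (a)) or that $m=N\ge5$ (case (b)). We call every smooth map \textit{admissible} in case (a), and only smooth embeddings in case (b).

\begin{lmm}\label{match_lmm}
Let $P\subset\cB_4$ be compact, $O\subset B_5$ be an open neighborhood of $P$, and $\eps>0$. There is $\delta>0$ with the following property. Let $u_1,u_2,\dots:\cB_8\to\R^N$ be admissible maps, $\delta$-close to $h$, which all restrict to the same embedding of $O$. Then there are a smooth embedding $v$ of $\cB_4$ and, for infinitely many $i$, admissible maps $u_i'$ which are $\eps$-close to $h$, such that
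\begin{itemize}
\item $u_i'=u_i$ near $P$ and outside a compact subset of $B_3$, and
\item $u_i'=v$ on $P\cup\cB_2$.
\end{itemize}
\end{lmm}

\begin{proof}
In case (a), obtain $v$ by applying Lemma~\ref{haefliger_lmm} to $u_1$. Put $u_i'=u_i+\chi(v-u_i)$, where $\chi$ is a cutoff function equal to 1 on $\cB_2$ and supported in $B_3$.

In case (b), choose compact polyhedra $K$, $K'$, $P'$ with
$$\cB_2\subset\operatorname{int}K,\qquad K\subset U:=\operatorname{int}K',\qquad K'\subset B_3,\qquad P\subset P'\subset O.$$
For small $\delta$, a degree argument shows that $e_i=u_i^{-1}u_1$ is defined on $U$. It is as close to the inclusion as we like and equals it on $U\cap O$. Let $\psi_i$ be the homeomorphism that Lemma~\ref{EK_lmm} provides for $e_i$, $K$, and $P'$. It is a local diffeomorphism near $A=K\cup P'\cup(\R^m\setminus U)$.

The pair $(\R^m,A)$ has finitely many relative cells. By Lemma~\ref{KS_lmm}, the pullbacks $\mathcal S_i$ of the standard smooth structure by $\psi_i$ fall into finitely many concordance classes relative to $A$. Fix $k$ such that $\mathcal S_i$ is concordant to $\mathcal S_k$ for infinitely many $i$. For these $i$, take a diffeomorphism $\zeta_i:(\R^m,\mathcal S_k)\to(\R^m,\mathcal S_i)$ close to the identity and equal to it near $A$. Then $\theta_i=\psi_i\zeta_i\psi_k^{-1}$ is a diffeomorphism of the standard $\R^m$. It is close to the identity and equals it near $P$ and outside $U$. On $\psi_k(K)\supset\cB_2$ it equals $u_i^{-1}u_k$. Take $u_i'=u_i\theta_i$ and $v=u_k$.
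\end{proof}

Say that a smooth map $u$ is \textit{$\Lambda$-regular} on $A\subset\cB_8$ if its first and second derivatives are bounded by $\Lambda$ on $A$ and $|u(x)-u(y)|\ge|x-y|/\Lambda$ for $x,y\in A$.

\begin{lmm}\label{step_lmm}
Let $C\subset\cB_7$ be compact, $V\subset B_8$ be an open neighborhood of $C$, and $\eps>0$. There is $\delta>0$ such that, for each $\Lambda$, some $\Lambda'$ has the following property. Every admissible map that is $\delta$-close to $h$ and $\Lambda$-regular on $V$ can be changed on a compact subset of $B_5$ into an admissible map that is $\eps$-close to $h$ and $\Lambda'$-regular on $C\cup\cB_2$.
\end{lmm}

\begin{proof}
We may assume that $|h(x)-h(y)|>3\eps$ for $x\in\cB_2$ and $y\notin B_4$. Put $P=C\cap\cB_4$. Let $\chi$ be a cutoff function supported in $V\cap B_5$ and equal to 1 on an open set $O\supset P$. Take $\delta$ as in Lemma~\ref{match_lmm}, and so small that $|h(x)-h(y)|>2\delta$ for $x\in\supp\chi$ and $y\notin V$.

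If the claim fails for some $\Lambda$, there are maps $w_i$ satisfying the hypotheses for which $\Lambda'=i$ does not work. Pass to a subsequence converging in $C^1_{\rm loc}(V)$. For a large $k$ and all $i\ge k$, the map $\chi(w_k-w_i)$ is $(2\Lambda)^{-1}$-Lipschitz. So the maps
$$u_i=w_i+\chi(w_k-w_i)$$
are uniformly regular on $V$, are $\delta$-close to $h$, and agree on $O$. In case (b) they are embeddings, by the second condition on $\delta$.

Let $u_i'$ and $v$ be as in Lemma~\ref{match_lmm}. Then $u_i'=u_i$ near $C$, and $u_i'$ equals the fixed embedding $v$ on $P\cup\cB_2$. The pairs of points of $C\cup\cB_2$ not covered by these two facts have $x\in\cB_2$ and $y\notin B_4$, and for them $|u_i'(x)-u_i'(y)|\ge\eps$. Hence the maps $u_i'$ are uniformly regular on $C\cup\cB_2$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{regular_prp}}]
Take a net as in (\ref{color_eqn}), and let $U_j$ be the union of the balls $\alpha_s(\cB_{2-j/J})$ over $s\in S_1\cup\dots\cup S_j$. Thus $U_0=\emptyset$ and $U_J=Z$. We construct admissible maps $G_j:Z\to\R^N$ with $|G_j-F|\le\delta_j\ell$ such that
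\begin{equation}\label{induct_eqn}
r|dG_j|+r^2|\nabla dG_j|\le\Lambda_j\ell\ \text{ at }x,\qquad \frac{|G_j(x)-G_j(y)|}{\ell(x)}\ge\frac{d_g(x,y)}{\Lambda_j\,r(x)}
\end{equation}
for all $x,y\in U_j$ with $d_g(x,y)\le r(x)$. The map $G_0$ exists for any $\delta_0>0$, and $G=G_J$ will be the required map.

Suppose $G_j$ is given and $s\in S_{j+1}$. Consider the points of $\cB_7$ that $\alpha_s$ sends into a ball $\alpha_{s'}(\cB_{2-(j+1)/J})$ with $s'\in S_1\cup\dots\cup S_j$. Fix a cubical grid with cubes of diameter $1/(4J)$. Let $C$ be the part of $\cB_7$ covered by the closed cubes containing such points, and let $V$ be its $1/(4J)$-neighborhood. Then $\alpha_s(V)\subset U_j$, and only finitely many pairs $(C,V)$ occur.

The map $u=(G_j\circ\alpha_s-F(s))/\ell(s)$ is $H\delta_j$-close to a member of $\mathcal F$. If $\delta_j$ is small in terms of $\mathcal F$ and $H$, then $u$ is regular on $V$ with a constant controlled by $\Lambda_j$. Indeed, (\ref{induct_eqn}) handles the derivatives and the pairs at distance at most $1/2$, and closeness to $\mathcal F$ handles the other pairs.

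By compactness, the constants of Lemma~\ref{step_lmm} can be chosen uniformly over $\mathcal F$ and over the pairs $(C,V)$. Apply that lemma with $\eps=\delta_{j+1}/H$ in all the disjoint balls $\alpha_s(B_8)$, $s\in S_{j+1}$, and call the result $G_{j+1}$. In case (b) it is again an embedding, since by invariance of domain each ball keeps its image. Let $x,y\in U_{j+1}$ with $d_g(x,y)\le r(x)$. If either point lies in a modified ball $\alpha_s(B_5)$, then both lie in $\alpha_s(C\cup\cB_2)$. Otherwise both lie in $U_j$ and nothing has changed near them. This gives (\ref{induct_eqn}) for $j+1$.

The constant $\delta$ of Lemma~\ref{step_lmm} does not depend on $\Lambda$. We may therefore choose $\delta\ge\delta_J\ge\dots\ge\delta_0$ first, in this order, and $\Lambda_1,\dots,\Lambda_J$ afterwards.
\end{proof}

\section{Normal framings}\label{frame_sec}

This section thickens an approximation of a quasisphere to an embedding of codimension zero, with uniform bounds.

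\begin{prp}\label{frame_prp}
Let $q=N-n\ge3$, $N\ge5$, $\delta>0$, and $f:S^n\to\R^N$ be $\eta$-quasisymmetric. For arbitrarily small constant scales $r$, there is a topological embedding $\Phi:S^n\times B^q_1\to\R^N$ such that
\begin{enumerate}
\item[(i)] $|\Phi(x,0)-f(x)|\le\delta\ell(x)$ for all $x$;
\item[(ii)] each map $(u,v)\mapsto\Phi(\alpha_x(u),v)/\ell(x)$ is $L$-bi-Lipschitz on $B_{10}\times B_1^q$, where $L$ depends only on $\eta$, $N$, and $\delta$;
\item[(iii)] $\Phi$ can be approximated by smooth embeddings within every positive continuous tolerance.
\end{enumerate}
\end{prp}

We need two facts from PL topology.

\begin{lmm}[{\cite{Mi72,Br72,Ed75}}]\label{PL_lmm}
Let $h$ be a topological embedding into $\R^p$ of a compact polyhedron $P$ with $\dim P\le p-3$, and let $P_0\subset P$ be a compact subpolyhedron. For each $\eps>0$ there is $\delta>0$ such that every PL embedding of $P_0$ that is $\delta$-close to $h$ extends to a PL embedding of $P$ that is $\eps$-close to $h$.
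\end{lmm}

Indeed, $h$ is a uniform limit of PL embeddings by Miller and Bryant. By Edwards, any two PL embeddings of $P_0$ close enough to $h$ differ by a small PL homeomorphism of $\R^p$.

A \textit{$q$-block bundle} $\xi$ over a PL cell complex $\mathcal K$ assigns to each cell $\sigma$ a ball $\beta_\sigma\supset\sigma$, with $(\beta_\sigma,\sigma)$ an unknotted ball pair of codimension $q$. These blocks fit together as the cells do. Let $I=[-1,1]$. A \textit{trivialization} is a PL homeomorphism from $|\mathcal K|\times I^q$ to the union of the blocks which takes $\sigma\times I^q$ onto $\beta_\sigma$ and $(x,0)$ to $x$. Block bundles are classified by a space $B\widetilde{PL}_q$, and this gives the usual obstruction theory, with coefficients in the abelian groups $\pi_i:=\pi_i(\widetilde{PL}_q)$, $i\ge1$.

\begin{lmm}[{\cite[Sections~1 and 2]{RS68}}]\label{block_lmm}
Let $\xi$ be oriented, and consider only trivializations that preserve the orientation.
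\begin{enumerate}
\item[(i)] There is a trivialization over each vertex, and any choice of these extends over each edge.
\item[(ii)] A trivialization over the $i$-skeleton, $i\ge1$, determines a cocycle $c\in C^{i+1}(\mathcal K;\pi_i)$. Its value on an oriented cell $\sigma$ depends only on the isomorphism type of $\xi|\sigma$ with its trivialization over $\partial\sigma$. This value vanishes exactly when the trivialization extends over $\sigma$.
\item[(iii)] Let $b\in C^i(\mathcal K;\pi_i)$. Composing the trivialization over each $i$-cell $\sigma$ with an automorphism of $\sigma\times I^q$, trivial over $\partial\sigma$ and representing $b(\sigma)$, changes $c$ by the coboundary of $b$.
\end{enumerate}
\end{lmm}

\begin{proof}[{\bf Proof of Proposition~\ref{frame_prp}}]
Identify $S^n$ with $X=\partial[0,1]^{n+1}$ by radial projection, which is bi-Lipschitz. Normalize $f$ so that $0\in f(X)$ and $\diam f(X)=1$. All constants below depend only on $\eta$, $N$, and $\delta$.

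\medskip
\textit{Step 1: extension to a ball.} This step adapts the extension to a half-space used in \cite{TV82}. Let $A$ be a large power of 2. Cubes of \textit{level $k$} are the $n$-cubes of side $A^{-k}$ in the standard subdivision of $X$. For such a cube $\sigma$, let $\ell_\sigma$ be the least power of 2 that is at least $\diam f(\sigma)$.

Put $\tau_0\equiv1$. For $k\ge1$, let $\tau_k:X\to(0,\infty)$ take the value $\max_{\sigma\ni v}\ell_\sigma$ at each vertex $v$ of level $k$ and be affine on the simplices of the standard (Kuhn) triangulation of that level. By quasisymmetry, $\ell_\sigma\le\tau_k\le C\ell_\sigma$ on $\sigma$, with $C$ independent of $A$. We can therefore fix $A$ so that
\begin{equation}\label{decay_eqn}
\tau_{k+1}\le\tau_k/2\quad\text{for all }k.
\end{equation}

Let $r=A^{-K}$ with $K$ large. Put $t_k=A^{-k}$ for $k\le K$ and $t_{K+1}=0$. The PL ball
$$W:=X\times[0,1]\ \cup\ [0,1]^{n+1}\times\{1\}$$
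has boundary $X\times\{0\}$. It is covered by the following \textit{boxes}. For each cube $\sigma$ of level $k\le K$ there is a box $Q=\sigma\times[t_{k+1},t_k]$, with $r_Q=A^{-k}$ and $\ell_Q=\ell_\sigma$. The \textit{cap} $[0,1]^{n+1}\times\{1\}$ is also a box, with $r_Q=\ell_Q=1$.

Define $\tau(x,t_k)=\tau_k(x)$ for $k\le K$ and $\tau(x,0)=0$. Between consecutive heights, interpolate affinely in $t$, except on the lowest layer $X\times[0,r]$. There, interpolate affinely on the simplices of the Kuhn triangulation. Then $\tau$ is strictly increasing in $t$. Put
$$F(x,t)=(f(x),\tau(x,t)),$$
and extend $F$ over the cap as a cone with vertex $(0,2)$. This embeds $W$ in the upper half-space $\R^{N+1}_+$.

For each box, choose a corner $p_Q$ and a point $y_Q\in\ell_Q\Z^N\times\{0\}$ within $C\ell_Q$ of $F(Q)$. Use the normalized coordinates $(p-p_Q)/r_Q$ in the domain and $(y-y_Q)/\ell_Q$ in the target. We say that an object is of \textit{finite type} if its part over each box, in these coordinates, belongs to a finite list depending only on $\eta$, $N$, and $\delta$. The coordinates of intersecting boxes differ by one of finitely many similarities. So a finite type object also has finitely many forms over connected unions of boundedly many boxes.

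Let $Q^*$ be the union of the boxes meeting $Q$. The function $\tau$ is of finite type and $f$ is quasisymmetric. Hence the normalized maps $F|Q^*$ lie in a compact family of embeddings, on finitely many domains. Moreover,
\begin{equation}\label{sep_eqn}
\dist(F(Q),F(Q'))\ge c\max\{\ell_Q,\ell_{Q'}\}\quad\text{if }Q\cap Q'=\emptyset.
\end{equation}
For the cap, this follows from (\ref{decay_eqn}). Otherwise, let $(x,t)\in Q$ and $(x',t')\in Q'$, with levels $k\le k'$, and fix a small $\theta>0$. If $|x-x'|\ge\theta r_Q$, then quasisymmetry gives the bound. If not, disjointness forces $k'\ge k+2$. For small $\theta$ we then have
$$\tau(x',t')\le\tau_{k+2}(x')\le\tfrac12\tau_{k+1}(x')\le\tfrac34\tau_{k+1}(x),\qquad \tau(x,t)\ge\tau_{k+1}(x),$$
and $\tau_{k+1}(x)$ is at least a constant times $\max\{\ell_Q,\ell_{Q'}\}$.

\medskip
\textit{Step 2: a PL approximation of finite type.} Given a small $\delta'>0$, we find a finite type PL embedding $\varphi:W\to\R^{N+1}_+$ with $|\varphi-F|\le\delta'\ell_Q$ on each box and $\varphi^{-1}(\partial\R^{N+1}_+)=\partial W$. The method is that of \cite{Ca74,LT81}.

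Color the boxes with boundedly many colors, so that boxes of one color have disjoint sets $Q^*$, and treat the colors in turn. When $Q$ is treated, let $P_0$ be the part of $Q^*$ on which $\varphi$ is already defined. Extend $\varphi$ from $P_0$ to $P_0\cup Q$ by Lemma~\ref{PL_lmm}. By compactness, finitely many embeddings $h$ suffice in that lemma. Choose the extension, in normalized coordinates, as a function only of $h$, of the domain, and of $\varphi|P_0$. If $\varphi$ was of finite type before this stage, it is so afterwards. The tolerances are chosen backwards from the last color, before any list is formed. The result is injective on the union of two intersecting boxes by construction, and on disjoint boxes by (\ref{sep_eqn}).

We run this procedure twice. First apply it to $f:X\to\R^N$, with the cubes of level $K$ as boxes, to get a finite type PL embedding $\varphi_0$. Put $\varphi(x,t)=(\varphi_0(x),\tau(x,t))$ on the lowest layer. Then apply it to $F$ and the remaining boxes. On those boxes the last coordinate of $F$ is at least $c\ell_Q$, so their images miss $\partial\R^{N+1}_+$. We take $\delta'$ so small that $|\varphi_0-f|\le\delta\ell$ and that (\ref{sep_eqn}) holds for $\varphi$, with $c/2$ in place of $c$.

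\medskip
\textit{Step 3: the normal block bundle.} The function $\rho(y)=\min_Q\{\ell_Q+\dist(y,\varphi(Q))\}$ is 1-Lipschitz. By (\ref{sep_eqn}), it is comparable to $\ell_Q$ on $\varphi(Q)$. Tile $\R^{N+1}_+$ by the maximal dyadic cubes $R$ with $\diam R\le c'\min_R\rho$, where $c'$ is small. Touching cubes have comparable sizes. A cube meeting $\varphi(Q)$ has size comparable to $\ell_Q$, and it meets $\varphi(Q')$ only if $Q'$ meets $Q$. So the tiling is of finite type near $\varphi(W)$.

Triangulate each box so that $\varphi$ is affine on the simplices, by a choice depending only on the local model. In the same way, cut each cube $R$ by hyperplanes so that the images of these simplices meet it in unions of cells. Take common refinements on the faces of the cubes, cone off the cells from their barycenters, and subdivide barycentrically once more. We obtain a triangulation $T$ of $\R^{N+1}_+$, of finite type near $\varphi(W)$, in which $\varphi(W)$ is a full subcomplex. From now on we identify $W$ with $\varphi(W)$ by means of $\varphi$.

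The cells dual to the simplices of $W$, taken in $W$ and in $\partial W$, form a cell complex $\mathcal K$ on $W$. Consider the corresponding dual cells in $T$ and in $\partial T$. The resulting ball pairs are unknotted by Zeeman's theorem \cite{Ze63}, since $q\ge3$. They form a $q$-block bundle $\xi$ over $\mathcal K$, as in \cite[Section~4]{RS68}. It is of finite type, and it is orientable since $W$ is a ball. Its total space meets $\partial\R^{N+1}_+$ in the part lying over $\partial W$.

\medskip
\textit{Step 4: bounded primitives.} We claim the following for $i\ge1$ and any abelian group $\pi$. For each finite set $\Omega\subset\pi$ there is a finite set $\Omega'\subset\pi$, independent of $f$ and $K$, such that every $\Omega$-valued $(i+1)$-cocycle $c$ on $\mathcal K$ is the coboundary of an $\Omega'$-valued cochain. This is a discrete form of the familiar fact that bounded closed forms of degree at least 2 have bounded primitives in negative curvature; cf.\ \cite{Gr91}.

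The subgroup generated by $\Omega$ is a finite sum of cyclic groups. A finite summand causes no difficulty, as $W$ is contractible. So assume $\pi=\Z$.

Give $W\subset\R^{n+1}\times\R$ the metric $(|dx|^2+dt^2)/\max\{t,r\}^2$. The barycentric subdivision $T'$ of $T|W$ subdivides $\mathcal K$, and its simplices are uniformly bi-Lipschitz to standard ones. Closed cells are acyclic, so there is an augmentation-preserving chain map $\kappa:C_*(T')\to C_*(\mathcal K)$ carried by the cells. It is a left inverse to subdivision. Choosing it by local models makes its coefficients bounded. The Whitney form $\omega$ of the cocycle $c\circ\kappa$ is then closed and uniformly bounded.

Contract $W$ by moving points vertically to the cap and then contracting the cap linearly. For an $i$-simplex in a box $Q$, the trace of this contraction has $(i+1)$-volume at most
$$C+C\int_{r_Q/A}^1\frac{r_Q^{\,i}}{t^{\,i+1}}\,dt\le C',$$
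because $i\ge1$. By Stokes' theorem, integrating $\omega$ over the traces gives a bounded real primitive of $c\circ\kappa$. Summing it over the subdivision of each cell gives a bounded real primitive $b$ of $c$.

Write $\partial^*$ for the coboundary. Since $W$ is contractible, $c$ also has an integral primitive $b'$, and $b-b'=\partial^*a$ for a real cochain $a$. The primitive
$$b'+\partial^*\lfloor a\rfloor=b-\partial^*(a-\lfloor a\rfloor)$$
is both integral and bounded. This proves the claim.

\medskip
\textit{Step 5: the framing.} By Lemma~\ref{block_lmm}(i), there is a finite type trivialization of $\xi$ over the 1-skeleton. Suppose we have one over the $i$-skeleton, $i\ge1$. Its obstruction cocycle takes values in a fixed finite set, by Lemma~\ref{block_lmm}(ii). By Step 4, it has a primitive with values in a fixed finite set. Apply Lemma~\ref{block_lmm}(iii), using one automorphism for each model of an $i$-cell and each value. The new trivialization is of finite type and has zero obstruction. Extend it over the $(i+1)$-cells, again with one choice for each local model. After $n$ such stages we have a finite type trivialization
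$$\widetilde\Phi:W\times I^q\to\R^{N+1}_+.$$

Let $\Phi$ be its restriction to $\partial W\times B_1^q$. Then $\Phi(\cdot,0)=\varphi_0$, which gives (i). A PL embedding of a compact polyhedron is bi-Lipschitz, so finite type gives (ii). Finally, $\widetilde\Phi$ restricts to an open embedding of $W\times B_1^q$. Thus the smooth structure that $\Phi$ induces on $S^n\times B_1^q$ is the boundary of a smooth structure on the contractible manifold $\cB^{n+1}_1\times B_1^q$. By Lemma~\ref{KS_lmm}, it is concordant to the product structure, and (iii) follows from the same lemma.
\end{proof}

\section{Smooth approximations}\label{main_sec}

\begin{proof}[{\bf Proof of Theorem~\ref{manifold_thm}}]
Choose a scale so small that $\delta_*\ell<\eps$. By Lemma~\ref{criterion_lmm}, it suffices to find a smooth $G$ satisfying $\|G-f\|\le\delta_*\ell$ and (\ref{bilip_eqn}).

\textit{Finite dimensions.} If $\dim E=N$, then $E$ is $\sqrt N$-isomorphic to $\R^N$, so we may assume that $E=\R^N$. The maps $(f\circ\alpha_x-f(x))/\ell(x)$ are uniformly quasisymmetric on $\cB_8$, vanish at 0, and have maximal norm 1 on $\cB_1$. They therefore lie in a compact family of embeddings depending only on $\eta$, $n$, and $N$. Proposition~\ref{regular_prp}(a) provides $G$.

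\textit{Infinite dimensions.} Choose $\theta<1/20$ with $\eta(3\theta)\le\delta_*/2$. Let $S$ and $S'$ be nets for the scales $r$ and $\theta r$, respectively. Take a smooth partition of unity $(\phi_p)_{p\in S'}$ with $\supp\phi_p\subset B(p,2\theta r(p))$ and $|d\phi_p|\le C/r$. The map $G_0=\sum_p\phi_pf(p)$ satisfies $\|G_0-f\|\le\delta_*\ell/2$ and $\|dG_0\|\le C\ell/r$.

Fix a cutoff function $\chi$ equal to 1 on $\cB_2$ and supported in $B_3$. For $s\in S$ and $1\le a\le n$, define $\Psi_{s,a}(\alpha_s(v))=\chi(v)v_a$, and extend by zero. Enumerate the pairs $(s,a)$. By Riesz's lemma, choose in turn unit vectors $e_{s,a}$ at distance at least $1/2$ from the span of the finitely many vectors $f(p)$ and earlier vectors $e_{s',a'}$ with $p,s'\in B(s,15r(s))$. Put
$$G=G_0+\kappa\sum_{s,a}\ell(s)\Psi_{s,a}\,e_{s,a},$$
where $\kappa=\kappa(\eta,n)>0$ is so small that $\|G-f\|\le\delta_*\ell$. The upper bound in (\ref{bilip_eqn}) is clear.

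If $d_g(x,y)\le r(x)$, then $G(x)-G(y)$ is a combination of boundedly many vectors $e_{s,a}$ and $f(p)$, and all the points involved lie within $15r(s)$ of each such $s$. The coefficient of the last $e_{s,a}$ is at most $2\|G(x)-G(y)\|$. Subtracting this term and repeating, we bound the coefficient of every $e_{s,a}$ by $C\|G(x)-G(y)\|$. Both $x$ and $y$ lie in some $\alpha_s(\cB_2)$, so one of these coefficients is at least $c\,\ell(x)d_g(x,y)/r(x)$ in absolute value. This is the lower bound in (\ref{bilip_eqn}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{sphere_thm}}]
The case $N=4$, $n=1$ is contained in Theorem~\ref{manifold_thm}, so let $N\ge5$. Take $r$ and $\Phi$ from Proposition~\ref{frame_prp} with $\delta=\delta_*/2$. On the Riemannian product $Z=S^n\times B^q_{100r}$, define
$$F(x,v)=\Phi\Big(x,\frac v{100r}\Big),\qquad r_Z(x,v)=r-\frac{|v|}{100},\qquad \ell_Z(x,v)=\frac{\ell(x)\,r_Z(x,v)}r.$$
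For small $r$, the function $r_Z$ is a scale, and $\ell_Z$ satisfies (\ref{harnack_eqn}) with $2H$ in place of $H$. By Proposition~\ref{frame_prp}(ii), the normalized maps $(F\circ\alpha_z-F(z))/\ell_Z(z)$ are uniformly bi-Lipschitz, so they lie in a fixed compact family of embeddings.

By Proposition~\ref{frame_prp}(iii), we may apply Proposition~\ref{regular_prp}(b) with $\delta=\delta_*/2$. Let $G$ be the restriction of the resulting map to $S^n\times\{0\}$, where $r_Z=r$ and $\ell_Z=\ell$. Then $|G-f|\le\delta_*\ell$, and (\ref{bilip_eqn}) holds with $\Lambda$ depending only on $\eta$ and $N$. Lemma~\ref{criterion_lmm} applies to $G$, and $\max\ell\to0$ as $r\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{abstract_crl}}]
Embed $(X,d)$ isometrically in $\ell^\infty$. For a constant $\eps>0$, let $G$ be the $\eta_1$-quasisymmetric embedding given by Theorem~\ref{manifold_thm}, and put $d_G(x,y)=\|G(x)-G(y)\|$. Then $|d_G-d|\le2\eps$.

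Choose a smooth function $\lambda$ with $\|dG\|\le\lambda\le2\|dG\|$, and let $d_\lambda$ be the distance of $\lambda^2g$. Then $d_G\le d_\lambda$. Quasisymmetry gives $\|dG(\xi)\|\ge\|dG\|/\eta_1(1)$ for unit vectors $\xi$. So $d_\lambda\le Ld_G$ near each point, where $L=3\eta_1(1)\ge2$. Since $G$ is a topological embedding, there is a function $\tau:X\to(0,\eps)$, 1-Lipschitz for $d_\lambda$, such that $d_G(x,y)<\tau(x)$ implies $d_\lambda(x,y)\le Ld_G(x,y)$. Define
$$d'(x,y)=\max\big\{d_G(x,y),\ \min\{d_\lambda(x,y),\tau(x)+\tau(y)\}\big\}.$$
This is a metric because $\tau$ is 1-Lipschitz. It equals $d_\lambda$ near each point, and it satisfies $d_G\le d'\le Ld_G$ and $d'\le d_G+2\eps$.
\end{proof}

\begin{rmk}\label{sharp_rmk}
There is a bi-Lipschitz embedding $f:\R P^2\to\R^4$ that is not a uniform limit of smooth embeddings. The construction is a standard one. Let $M\subset S^3$ be a M\"obius band with three half-twists. Let $f$ parameterize the union of $M$ and the cone from the origin over the trefoil $\partial M$.

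A closed tubular neighborhood $T$ of the diagonal in $\R P^2\times\R P^2$ is canonically oriented. For maps $u,v$ close to $f$, the map $(x,y)\mapsto u(x)-v(y)$ has no zeros on $\partial T$. Its degree on $T$ over 0 does not depend on $u$ and $v$. If $u$ is a smooth embedding and $v$ is a small normal perturbation of it, this degree is the normal Euler number up to sign. It is therefore $\pm2$, by the Whitney-Massey theorem \cite{Ma69}.

Now take $u=f$. Let $v$ be built in the same way from a slightly narrower band $M'\subset\operatorname{int}M$ and then scaled by a factor slightly less than 1. The two surfaces meet only at the origin. The degree is thus, up to sign, the linking number of $\partial M$ and $\partial M'$, which is $\pm6$. So no smooth embedding is close to $f$.
\end{rmk}

\begin{rmk}
Remark~\ref{sharp_rmk} shows that Theorem~\ref{sphere_thm} does not extend to all closed manifolds in codimension 2. For spheres, we do not settle codimensions 1 and 2 in general; the proof uses codimension at least 3 in Lemma~\ref{PL_lmm} and in Zeeman's theorem. The functions $\eta'$ come from compactness arguments and are not explicit.
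\end{rmk}

\end{document}
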